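\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb,braket}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\dv}{\mathbf{d}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ti}{\tilde}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Holonomic Quantum Computation at the Robust Speed Limit via Net Zero-Energy-Cost Echo in Decoherence-Free Subspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holonomic gates can be expedited by modulating the strength of a dark-state Hamiltonian, even at net zero energy cost, but that strength is never known exactly. Here we determine how fast such a gate can be when the strength has a relative uncertainty $\eta$. Over all Hamiltonians and pulse shapes of total absolute area $A$, the least worst-case error is $e^{-[\kappa+o(1)]A}$, where $\kappa=(K-E)/2$ and $K,E$ are the complete elliptic integrals of modulus $\sqrt{1-\eta^2}$. Echoes of zero net area in a four-qubit decoherence-free subspace come arbitrarily close to this rate, which is at least $\pi/2$ times that of any resonant $\pi$-pulse train. Reducing the error to order $n$ costs an asymptotic area $2n$, compared with $\pi n$ for composite phase gates. The same echoes keep the system close to its dark state at all times, so they also suppress drift and pulse-to-pulse noise.
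\end{abstract}

\maketitle

{\it Introduction.}{\bf---} Holonomic quantum computation (HQC) builds gates from the geometric phases that a degenerate eigenspace acquires around a loop~\cite{Zanardi,WZ}. When the eigenspace is dark, the overall strength of the Hamiltonian drops out of the adiabatic limit, so neither miscalibration nor fluctuation of this strength affects the gate. Wu, Zanardi and Lidar added protection against collective dephasing by placing the loop in a decoherence-free subspace (DFS)~\cite{WZL}. The price is a long runtime, during which all other noise accumulates.

Several routes to shorter gates have been explored. Pyshkin {\it et al.}~\cite{Pyshkin}, building on Ref.~\cite{Jing}, multiplied the Hamiltonian by $1+c(t)$. They showed by a first-order argument and numerics that adiabaticity can be induced even when $c(t)$ averages to zero, which they called net zero energy cost. However, the regular zero-cost trains rely on a resonance condition for the pulse area, and no error bound was given. Jumping along geodesics with $\pi$ pulses~\cite{WangPlenio} gives fast holonomic gates that are exact for calibrated pulses~\cite{Zhang}. Smooth schedules make the error fall faster than any power of the runtime~\cite{Lidar,Ge}, without identifying the best decay rate. Composite pulses cancel miscalibration to any order~\cite{TV,TKV,GV,LYC16} and have been combined with nonadiabatic HQC~\cite{Xu}, but they give up the dark state and its protection against fast noise. As for limits, the number of pulses must grow linearly with the order of cancellation~\cite{LYC14,Gong}. Minimal times over arbitrary pulse shapes have been found for a qubit at the first few orders~\cite{VanDamme,Cao}, and for first-order cancellation of classes of additive errors~\cite{Balada}. To our knowledge, the optimal rate at which runtime can be traded for robust accuracy has remained unknown.

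In this Letter, we find this rate and reach it with a net zero-energy-cost control in the DFS of Refs.~\cite{WZL,Pyshkin}. The limit holds for every driving Hamiltonian, adiabatic or not, with any number of ancillas. We also find the smaller optimal rate for the $\Lambda$-type couplings of Ref.~\cite{Pyshkin}. In both cases we prove that the limit can be approached while following the dark state. Adiabatic protection against fluctuations therefore costs nothing in the exponent.

{\it Decoherence-free subspace for dark-state gates.}{\bf---} We use the four states of four physical qubits that carry one excitation. Two of them, $\ket0$ and $\ket1$, form the logical qubit, and $\ket2,\ket3$ are ancillas. They share an eigenvalue of $\sum_i\sigma_i^z$ and are immune to collective dephasing. XY and Dzyaloshinskii--Moriya couplings provide any Hermitian matrix with zero diagonal on this subspace~\cite{WZL}.

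Our target is
\begin{equation}\label{target}
S=e^{i\gamma\ket u\bra u},\qquad 0<\gamma<2\pi,
\end{equation}
with $\ket u$ a logical state. Up to a global phase, every nontrivial one-qubit gate has this form. The controlled-phase gate is obtained by reading $\ket{1,1},\ket{2,1},\ket{3,1}$ for $\ket u,\ket2,\ket3$, provided conditional couplings are available, as is also assumed in Ref.~\cite{Pyshkin}.

For a real unit vector $\dv=(d_1,d_2,d_3)$, let
\begin{equation}\label{ham}
H(\dv)=d_1\ket3\bra2+id_2\ket u\bra3-d_3\ket u\bra2+{\rm H.c.}
\end{equation}
In the basis $\ev_1=\ket u$, $\ev_2=i\ket2$, $\ev_3=\ket3$ one has $-iH(\dv)\mathbf r=\dv\times\mathbf r$. Thus $\|H(\dv)\|=1$, the state $\dv$ is dark, and $e^{-ixH(\dv)}$ is the rotation by $x$ about $\dv$. Logical states orthogonal to $\ket u$ are untouched. For $\dv=(\cos\theta,0,-\sin\theta)$, Eq.~\eqref{ham} is the $\Lambda$ Hamiltonian of Ref.~\cite{Pyshkin} at zero phase. The bond $d_2$ is the one used in counterdiabatic transfer~\cite{Unanyan}; here it is part of the Hamiltonian whose dark state is followed.

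{\it Holonomic quantum computation by an echo in DFS.}{\bf---} Move $\dv$ from $\ev_1$ through points $\dv_1,\dots,\dv_N$ to a point orthogonal to $\ev_1$. There, conjugate the Hamiltonian by $e^{i\varphi\ket u\bra u}$ with $\varphi$ running from $0$ to $\gamma$, which leaves the dark state fixed. Then retrace the path with $SH(\dv)S^\dagger$. This defines a closed loop $H(t)$, because $S$ commutes with $H(\ev_1)$. Real unit vectors have zero Berry connection, so parallel transport takes $\ket u$ to $S\ev_1=e^{i\gamma}\ket u$. The holonomy is exactly $S$.

We drive the loop with $[1+c(t)]H(t)$. On the way out we apply a pulse $1+c=\Omega$ of area $a$ at each $\dv_j$, and on the way back a pulse $1+c=-\Omega$ of equal length. The field is off while $H(t)$ is moved, so those moves may be instantaneous. We call this sequence an {\em echo}. Its signed area vanishes~\cite{note_zero}.

Suppose the couplings carry an unknown common gain $\lambda$, nominally $1$. The propagator is $U_\lambda=SV^\dagger S^\dagger V$, where
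\begin{equation}\label{V}
V=e^{-ixH(\dv_N)}\cdots e^{-ixH(\dv_1)},\qquad x=a\lambda .
\end{equation}
With the real amplitude $p(x)=\braket{u|V|u}$ we have $S^\dagger V\ket u=V\ket u+(e^{-i\gamma}-1)p\ket u$, and hence
\begin{equation}\label{echo}
U_\lambda\ket u=e^{i\gamma}\ket u+(e^{-i\gamma}-1)\,p(a\lambda)\,SV^\dagger\ket u .
\end{equation}
Only one number has to be small, since the negative pulses undo whatever happened within the ancilla space. Making a phase gate from two phase-shifted passages is a known device~\cite{Moller,TV}. Our task is to find the best passage.

{\it Control scheme.}{\bf---} We compare the echo with an arbitrary control, meaning any Hamiltonian $\mathcal H(t)$ on any space containing $\ket u$. Let $U_\lambda$ be the propagator of $\lambda\mathcal H(t)$, and define the area and the error by
\begin{equation}\label{defs}
A=\int_0^T\!\|\mathcal H(t)\|\,dt,\quad
\eps(\lambda)=\big\|U_\lambda\ket u-e^{i\gamma}\ket u\big\| .
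\end{equation}
If $\|\mathcal H\|\le\Omega$, the runtime is at least $A/\Omega$. The echo has $A=2Na$ and $T=A/\Omega$, and its error $\eps=2\sin(\gamma/2)|p|$ is the full gate error, leakage included. We write $\eps_{\max}$ for the maximum of $\eps$ over the window $|\lambda-1|\le\eta$.

This is a demanding test. For the equally spaced kicks $\pm\pi$ of the zero-cost scheme in Ref.~\cite{Pyshkin}, the phase factor multiplying the dark--bright couplings averages in modulus to $|\cos(\pi\lambda/2)|$. For $\lambda\ne1$ in the window these couplings survive, however dense the kicks are.

We call a control {\em bipartite} if a fixed unitary anticommutes with every $\mathcal H(t)$ and fixes $\ket u$. Resonant two-level, $\Lambda$ and tripod schemes are bipartite, as are echoes with $d_2=0$. For them $\eps(-\lambda)=\eps(\lambda)$. We treat two classes in parallel, using the variable
\begin{equation}\label{s}
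s(\lambda)=\begin{cases}(\lambda-1)^2&\text{for all controls},\\ \lambda^2&\text{for bipartite controls}.\end{cases}
\end{equation}
Let $[s_-,s_+]$ be the image of the window and let $s_0=s(0)$. For $b>s_+$, put
\begin{equation}\label{Phi}
g(s)=\frac{\sqrt{b-s}}{\sqrt{(s-s_-)(s-s_+)}},\quad \Phi_b(s)=\re\!\int_b^s\! g(s')ds' .
\end{equation}
Here $g$ is analytic off the bands $[s_-,s_+]$ and $[b,\infty)$, positive between them, and negative for $s<s_-$. Let $b_*=1$ for all controls, and let $b_*$ be the unique root of $\Phi_b(0)=0$ for bipartite controls~\cite{note_root}. In both cases $\Phi_b(s_0)<0$ for $b>b_*$. Finally, set
\begin{equation}\label{kappa}
\kappa(b)=\frac14\int_{s_+}^b g(s)\,ds,\qquad \kappa=\kappa(b_*).
\end{equation}
For the class of all controls, the substitution $s=y^2$ gives
\begin{equation}\label{KE}
\kappa=\frac12\int_\eta^1\sqrt{\frac{1-y^2}{y^2-\eta^2}}\,dy=\frac{K-E}{2},
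\end{equation}
with elliptic modulus $\sqrt{1-\eta^2}$.

Our main result is the following. Fix $\gamma$, a tolerance $0<\eta<1$, and either class.

(i) {\em Every control in the class with area at most $A$ has $\eps_{\max}\ge e^{-[\kappa+o(1)]A}$ as $A\to\infty$, uniformly over controls. For $\gamma=\pi$, $\eps_{\max}\ge2e^{-\kappa A}$ at every $A$.}

(ii) {\em For every $\kappa'<\kappa$ and all large $A$, the class contains an echo of area at most $A$, with $N=\Theta(A)$, such that $\eps_{\max}\le e^{-\kappa'A}$.}

(iii) {\em These echoes are adiabatic. If their $2N$ pulses have arbitrary gains $\lambda_j$ in the window, with $\Delta=\sum_j|\lambda_{j+1}-\lambda_j|$, the state stays within $C(1+\Delta)/N$ of the parallel-transported dark state from start to finish. If the $\lambda_j$ are independent and identically distributed in the window with standard deviation $\sigma_\lambda$, then}
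\begin{equation}\label{noise}
\eps_{\rm rms}\le e^{-\kappa'A}+C\sigma_\lambda/\sqrt N .
\end{equation}
{\em The constant $C$ depends only on $\eta$ and $\kappa'$.}

(iv) {\em The least area for which $\eps(\lambda)=O(|\lambda-1|^n)$ is $[2+o(1)]n$ for all controls. For bipartite controls it is $[4/\sinh\nu+o(1)]n\approx2.651n$, where $\nu>0$ solves $\nu=\coth\nu$. Echoes attain both values.}

Only the integral of the gain over a pulse enters Eq.~\eqref{V}, so (iii) also covers fluctuations within pulses. The factor $N^{-1/2}$ in Eq.~\eqref{noise} cannot be improved at leading order in $\sigma_\lambda$~\cite{note_noise}. For the quality factor $f$ of Ref.~\cite{Pyshkin}, statements (i) and (ii) say that the best worst-case value is $1-f=e^{-[2\kappa+o(1)]A}$~\cite{note_f}.

For comparison, no resonant $\pi$-pulse train, whether geodesic~\cite{Zhang} or composite~\cite{TV,TKV,GV}, can exceed the rate
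\begin{equation}\label{kpi}
\kappa_\pi=\frac1\pi\ln\cot\frac{\pi\eta}{4},
\end{equation}
and the rate~\eqref{KE} is at least $(\pi/2)\kappa_\pi$ for every $\eta$~\cite{note_pi}. At $\eta=1/4$, the amplitude spread used in Ref.~\cite{Pyshkin}, the formulas give about $0.51$ for $\pi$ pulses, $0.59$ for bipartite controls and $0.86$ for all controls. In (iv), $1/\sinh\nu=0.6627\ldots$ is the Laplace limit constant. The resulting cost of $0.844\pi$ per order is close to the increments $0.85\pi$ between the optimal inversion areas $1.86\pi$, $2.71\pi$, $3.56\pi$ of Ref.~\cite{VanDamme}.

{\it Mechanism of the adiabatic following.}{\bf---} Let $p(x)$ be any nonconstant real trigonometric polynomial of degree $N$ with $|p|\le1$ and $p(0)=1$. We first realize it as $\braket{u|V|u}$, using the layer stripping familiar from pulse design and quantum signal processing~\cite{SLR,LYC16,Haah}.

By the Fej\'er--Riesz theorem,
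\begin{equation}\label{FR}
1\pm p(x)=2|\alpha_\pm(e^{ix})|^2
\end{equation}
for unique polynomials $\alpha_\pm(z)$ of degree at most $N$ with no zeros in $|z|<1$ and $\alpha_\pm(0)>0$. The spinor $\psi(z)=(\alpha_+,\alpha_-)^{\rm T}$ has unit norm on $|z|=1$, so its $z^N$ coefficient is orthogonal to $\psi(0)$. Let $P_N$ project on $\psi(0)$ and let $Q_N=1-P_N$. Then $(P_N+z^{-1}Q_N)\psi$ is a polynomial of degree at most $N-1$, of unit norm on the circle and nonzero at $z=0$. Repeating the step gives
\begin{equation}\label{strip}
\psi(z)=(P_N+zQ_N)\cdots(P_1+zQ_1)\chi_0,
\end{equation}
with $\chi_0=\psi(1)\propto(1,0)^{\rm T}$.

Define $\dv_j$ by $P_j=(1+\dv_j\cdot\boldsymbol\tau)/2$, where $\boldsymbol\tau=(\sigma^z,\sigma^y,-\sigma^x)$. For $z=e^{ix}$ the $j$th factor rotates the Bloch vector by $x$ about $\dv_j$, and $\chi_0$ has Bloch vector $\ev_1$. Therefore $\braket{u|V|u}=|\alpha_+|^2-|\alpha_-|^2=p$. If $p$ is even, the $\alpha_\pm$ have real coefficients, every $\dv_j$ has $d_2=0$, and the echo is bipartite.

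As a short example, take $p\propto\sin^n(a-x)\cos(a-x)$ with $a=\arctan\sqrt n$. It gives an error of order $n$ with $A=2(n+1)a$. This is $1.82\pi$ for $n=2$ and $8\pi/3$ for $n=3$, already below the area $n\pi$ of composite phase gates~\cite{TV,GV}.

Nothing so far makes the path $\dv_j$ slow. We now show that it is slow whenever $p$ has one narrow peak, in the sense that
\begin{equation}\label{peak}
|p(x)|\le B_M(x)=\left[\frac{\sin(Mx/2)}{M\sin(x/2)}\right]^4,\quad M=\Theta(N).
\end{equation}
Write $\langle\cdot\rangle_x$ for the average over $[-\pi,\pi]$. Condition~\eqref{peak} implies~\cite{note_kernel}
\begin{equation}\label{moments}
\big\langle|x|^r\,|\ln(1\pm p)|\big\rangle_x=O(N^{-r-1}),\quad r=0,1,2 .
\end{equation}
Define $l\pm m=\langle\ln(1\pm p)\rangle_x$ and $k_\pm=\langle e^{-ix}\ln(1\pm p)\rangle_x$. Then $l,m=O(1/N)$ and
\begin{equation}\label{k}
\re k_\pm=l\pm m+O(N^{-3}),\quad \im k_\pm=O(N^{-2}).
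\end{equation}
Because $\alpha_\pm$ have no zeros in the open disk, the Poisson--Jensen formula gives
\begin{equation}\label{outer}
\alpha_\pm(z)=2^{-1/2}e^{(l\pm m)/2}\,[1+k_\pm z+O(z^2)].
\end{equation}

We compute the same two Taylor coefficients from the path. Put $\chi_j=P_j\chi_{j-1}/\|P_j\chi_{j-1}\|$, which is defined since $\psi(0)\ne0$, and let $W_j\in{\rm SU}(2)$ have first column $\chi_j$. Then
\begin{equation}\label{frame}
W_j^\dagger W_{j-1}=\frac1{\sqrt{1+|F_j|^2}}\begin{pmatrix}1&-F_j^*\\F_j&1\end{pmatrix}
\end{equation}
for complex numbers $F_j$. They are the velocities of the path: the angle from $\dv_{j-1}$ to $\dv_j$ is $2\arctan|F_j|$, with $\dv_0=\ev_1$. Setting $F_0=0$, Eq.~\eqref{strip} gives, to first order in $z$,
\begin{equation}\label{taylor}
W_N^\dagger\psi=\prod_j(1+|F_j|^2)^{-1/2}
\begin{pmatrix}1-z\sum_jF_j^*F_{j-1}\\ zF_N\end{pmatrix}.
\end{equation}
Evaluate $\|\psi(0)\|^2$, $\psi(0)^\dagger\psi'(0)$ and $\det[\psi(0),\psi'(0)]$ from both Eq.~\eqref{outer} and Eq.~\eqref{taylor}. With Eq.~\eqref{k}, this yields
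\begin{align}
\sum_j\ln(1+|F_j|^2)&=-l-\ln\cosh m,\label{sum1}\\
-\re\sum_jF_j^*F_{j-1}&=l+m\tanh m+O(N^{-3}),\label{sum2}\\
|F_N|^2=\frac{|k_+-k_-|^2}{4\cosh^2m}&=m^2+O(N^{-4}).\label{sum3}
\end{align}
The first two are variants of the trace formulas of the nonlinear Fourier transform~\cite{AL,TT}, whose link to quantum signal processing was developed in Ref.~\cite{AMT}. Here we use them to bound the acceleration of the path.

Let $X=\sum_j|F_j|^2$ and $Y=\sum_{j=1}^N|F_j-F_{j-1}|^2$. Equation~\eqref{sum1} gives $X=O(1/N)$. In the identity
\[
Y=2X-|F_N|^2-2\re\sum_jF_j^*F_{j-1},
\]
insert $2|F_j|^2\le2\ln(1+|F_j|^2)+|F_j|^4$ and the three sum rules. The terms in $l$ cancel, and $2m\tanh m-2\ln\cosh m-m^2=O(m^4)$. Hence $Y\le\sum_j|F_j|^4+O(N^{-3})$. Telescoping $|F_j|^2$ from $F_0=0$ and applying the Cauchy--Schwarz inequality gives $\max_j|F_j|^2\le2\sqrt{XY}$. Therefore $Y\le2X^{3/2}Y^{1/2}+O(N^{-3})$, which forces $Y=O(N^{-3})$. We conclude that
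\begin{equation}\label{slow}
\max_j|F_j|\le\sum_j|F_j-F_{j-1}|\le\sqrt{NY}=O(1/N).
\end{equation}
The path is slow and smooth. It also ends where it should, since $\dv_N$ is the Bloch vector of $\psi(0)$ and so $\dv_N\cdot\ev_1=\tanh m=O(1/N)$.

{\it Fault tolerance against drift and noise.}{\bf---} We next prove the bounds in (iii), assuming Eq.~\eqref{peak} and a pulse area $a\le1$ that stays bounded away from zero. The echoes constructed below have both properties.

Describe a real vector of norm at most one, in the frame of $W_j$, by its component $h$ along $\dv_j$ and a complex transverse component $\xi$. For the Bloch vector of a spinor $(v,w)^{\rm T}$ these are $h=|v|^2-|w|^2$ and $\xi=2v^*w$. The frame change~\eqref{frame} sends $\xi$ to $(\xi+2F_jh-F_j^2\xi^*)/(1+|F_j|^2)$, and the pulse multiplies $\xi$ by $z_j=e^{ia\lambda_j}$. Thus $h_j=h_{j-1}+O(1/N)$ and
\begin{equation}\label{rec}
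\xi_j=z_j(\xi_{j-1}+2F_jh_{j-1})+O(N^{-2}).
\end{equation}
The $z_j$ stay away from $1$, so $\zeta_j=z_j/(1-z_j)$ is bounded and has total variation $O(\Delta)$. For $r_j=\xi_j-2\zeta_jF_jh_j$, Eq.~\eqref{rec} becomes
\[
r_j=z_j\big[r_{j-1}-2(\zeta_jF_j-\zeta_{j-1}F_{j-1})h_{j-1}\big]+O(N^{-2}).
\]
Summing with Eq.~\eqref{slow}, and using only $|z_j|\le1$, we obtain
\begin{equation}\label{follow}
|\xi_j|\le|\xi_0|+O\big((1+\Delta)/N\big).
\end{equation}
The physical state has unit norm and starts at $h_0=1$. Since $h_j$ changes in small steps, the state stays within $O((1+\Delta)/N)$ of $\dv_j$. This distance is constant during each pulse.

At the turning point the $\ev_1$ component is also $O((1+\Delta)/N)$. So $S^\dagger$ changes the state only by that amount, and later pulses cannot amplify the change. Multiplied by $S^\dagger$, the return leg obeys the same recursion in reverse order, with $F_j\to-F_j$ and conjugate phases. The state therefore follows $S\dv_j$ back to $e^{i\gamma}\ket u$, which proves the drift bound.

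For independent gains of mean $\lambda$, let $\phi_j$ be the state after $j$ pulses at the constant gain $\lambda$, and let $\bar\phi_j$ be the average of the noisy state vector. The latter obeys Eq.~\eqref{rec} with $z_j$ replaced by its average, a constant in the unit disk away from $1$. By the argument just given with $\Delta=0$, both vectors have bright components $O(1/N)$ on both legs. If $H_j$ is the signed, normalized Hamiltonian of pulse $j$, then
\[
\braket{\phi_j|\bar\phi_j}-\braket{\phi_{j-1}|\bar\phi_{j-1}}=\braket{\phi_{j-1}|D_j|\bar\phi_{j-1}},
\]
where $D_j$ is the average of $e^{-ia(\lambda_j-\lambda)H_j}-1$. This operator acts only on bright components and has norm at most $a^2\sigma_\lambda^2/2$. Each of the $2N$ increments is thus $O(\sigma_\lambda^2/N^2)$. The mean square distance between the noisy and noiseless final states is $2-2\re\braket{\phi_{2N}|\bar\phi_{2N}}=O(\sigma_\lambda^2/N)$. Together with (ii), this gives Eq.~\eqref{noise}.

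{\it Speed limit for arbitrary controls.}{\bf---} For any control of area at most $A$, the amplitude $G(\lambda)=\braket{u|U_\lambda|u}$ is entire, and Gr\"onwall's inequality gives $|G|\le e^{A|\im\lambda|}$. The entire function
\[
\mathcal E(\lambda)=2-e^{-i\gamma}G(\lambda)-e^{i\gamma}G(\lambda^*)^*
\]
equals $\eps^2$ on the real axis and obeys $|\mathcal E|\le4e^{A|\im\lambda|}$. At zero gain nothing happens, so $\mathcal E(0)=4\sin^2(\gamma/2)$.

Since $g$ is imaginary on the bands, $\Phi_b$ is single valued, continuous, and harmonic off the bands. It equals $0$ on $[b,\infty)$ and $-4\kappa(b)$ on $[s_-,s_+]$. At infinity $\Phi_b=2\re\sqrt{-s}+O(1)$, so that $\Phi_b(s(\lambda))=2|\im\lambda|+O(1)$. Consequently
\begin{equation}\label{Xi}
\Xi(\lambda)=\ln\frac{|\mathcal E(\lambda)|}{4}-\frac A2\,\Phi_b(s(\lambda))
\end{equation}
is bounded above. It is subharmonic away from the preimages of the bands, which are real, and $\Xi\le0$ on the preimage of $[b,\infty)$.

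Suppose that $\eps_{\max}\le2e^{-\kappa(b)A}$. Then $\Xi\le0$ on the window, and in the bipartite case on its mirror image too, hence on the whole preimage of $[s_-,s_+]$. A subharmonic function on such a slit plane that is bounded above, and nonpositive at all finite boundary points, is nonpositive everywhere (the extended maximum principle~\cite{Ransford}). At $\lambda=0$ this reads
\begin{equation}\label{contra}
\ln\sin^2\frac\gamma2\le\frac A2\,\Phi_b(s_0).
\end{equation}
For $b>b_*$, the inequality fails once $A$ exceeds a constant depending only on $b,\eta,\gamma$. For $\gamma=\pi$ it fails at every $A>0$. Letting $b$ decrease to $b_*$ proves (i).

For (iv), set $\eta=0$. The first band shrinks to a pole of $g$, and near $\lambda=1$ the function $\Phi_b(s(\lambda))$ is $\omega(b)\ln|\lambda-1|$ plus a harmonic term. Here $\omega(b)=2\sqrt b$ for all controls and $\omega(b)=\sqrt{b-1}$ for bipartite controls. An error of order $n$ gives $\mathcal E$ a zero of order at least $2n$ at $\lambda=1$, and also at $-1$ in the bipartite case. Suppose the area is at most $A=4n/\omega(b)$. Then $\Xi$ is subharmonic across these points, so Eq.~\eqref{contra} follows again. For $b>b_*$ and large $n$ it is false. Since $\omega(b_*)$ equals $2$ and $\sinh\nu$ in the two classes~\cite{note_root}, the lower bounds in (iv) follow.

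{\it Fastest HQC with net zero energy cost.}{\bf---} It remains to find a polynomial $p$ that obeys Eq.~\eqref{peak} and meets the limit. As in the asymptotic theory of digital filters~\cite{Shen}, we distribute its zeros according to a potential, here the one that gave the bound.

Fix $s_+<b<b_*$ and a small $\delta>0$. Put $R=4/\delta^2$ and $\ti s(x)=R\sin^2(x/2)$. We use $\ti s(\delta(\lambda-1))$ or $\ti s(\delta\lambda)$ as the periodic version of the variable~\eqref{s}. It maps the window onto an interval $[\ti s_-,\ti s_+]$ and $\lambda=0$ to a point $\ti s_0$, and these tend to $[s_-,s_+]$ and $s_0$ as $\delta\to0$.

Let $\ti g$ be $g$ with $\ti s_\pm$ in place of $s_\pm$. The function $\ti g(s)/\sqrt{R-s}$ is analytic off $[\ti s_-,\ti s_+]\cup[b,R]$ and behaves as $1/s$ at infinity. Its boundary values from above on these bands are negative imaginary and integrable. It is therefore the Cauchy transform $\int d\mu(y)/(s-y)$ of a probability measure $\mu$ on the bands. The potential $\Psi(s)=\int\ln|s-y|\,d\mu(y)$ is constant on each band and increases between them. For fixed $s<b$ and $\delta\to0$, integration gives $\Psi(s)-\Psi(b)=(\delta/2)[\Phi_b(s)+o(1)]$, and likewise
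\begin{equation}\label{depth}
\Gamma\equiv\Psi(b)-\Psi(\ti s_+)=2\delta\,[\kappa(b)+o(1)].
\end{equation}

Now fix $\delta$ and a small $\beta>0$. For a large integer $L$, let $y_k$ be the $(k-\frac12)/L$ quantile of $\mu$, let $M=\lceil\beta L\rceil$, and define
\begin{equation}\label{q}
q(s)=(1-s/R)^M\prod_{k=1}^L(s-y_k).
\end{equation}
Write $\Psi_\beta(s)=\Psi(s)+\beta\ln(1-s/R)$. The distribution of the $y_k$ converges weakly to $\mu$, so $L^{-1}\ln|q|\to\Psi_\beta$ off the bands. The logarithm is a decreasing limit of continuous kernels, so weak convergence also gives the principle of descent~\cite{SaffTotik}:
\begin{equation}\label{descent}
\limsup_{L\to\infty}\,\max_{I}\frac{\ln|q|}{L}\le\max_I\Psi_\beta
\end{equation}
for every compact $I\subset[0,R]$.

Let $s_*$ maximize $|q|$ on $[0,R]$. Points just below $b$ show that $\liminf L^{-1}\ln|q(s_*)|\ge\Psi_\beta(b)$. We must place this maximum at zero gain.

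In the bipartite case $\Phi_b(0)>0$, so for small $\delta$ we have $\Psi_\beta(0)>\Psi(b)\ge\max_{[\ti s_-,R]}\Psi_\beta$. Moreover, $|q|$ decreases on $[0,\ti s_-]$. Hence $s_*=0$ for large $L$, and we take $a=\delta$ and $x_*=0$.

In the unrestricted case $b<\ti s_0$ for small $\delta$. Fix $s_1\in(\ti s_+,b)$. For small $\beta$, the value $\Psi_\beta(b)$ strictly exceeds the maximum of $\Psi_\beta$ on $[0,s_1]\cup[\ti s_0,R]$. Hence $s_1<s_*<\ti s_0$ for large $L$. We define $a\in(\delta\sqrt{s_1},\delta)$ by $\ti s(a)=s_*$ and take $x_*=a$.

In both cases the required polynomial is
\begin{equation}\label{p}
p(x)=B_M(x)\,\frac{q\big(\ti s(x-x_*)\big)}{q(s_*)} .
\end{equation}
It has degree $N=L+3M-2$, satisfies $p(0)=1$ and Eq.~\eqref{peak}, and is even in the bipartite case. Equations~\eqref{FR} and~\eqref{strip} turn it into an echo of area
\begin{equation}\label{area}
2Na\le2\delta(1+3\beta)L+O(1).
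\end{equation}
For $\lambda$ in the window, $\ti s(a\lambda-x_*)$ lies in $[\ti s_-,\ti s_+]$; in the unrestricted case this uses $a\le\delta$. Equations~\eqref{echo} and~\eqref{descent} then give
\[
\ln\eps_{\max}\le-L\,[\Gamma+\beta\ln(1-b/R)-o(1)].
\]
Given $A$, take the largest $L$ with $2N\delta\le A$. By Eqs.~\eqref{depth} and~\eqref{area}, the decay rate per unit area exceeds any $\kappa'<\kappa$ if we choose first $b$ close to $b_*$, then $\delta$ small, and then $\beta$ small. This proves (ii) and supplies the two assumptions used for (iii).

The same construction applies at $\eta=0$. The first band becomes an atom of $\mu$ with mass $\sqrt{(b-\ti s_+)/(R-\ti s_+)}$, and that fraction of the $y_k$, up to one point, sits on it. So $p(a\lambda)$ has a zero at $\lambda=1$ of order $(\delta/2)[\omega(b)+o(1)]L$. Comparing with Eq.~\eqref{area} and taking the same limits gives the area $4/\omega(b_*)$ per order, which completes the proof of (iv).

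{\it Conclusion.}{\bf---} We have determined the exact exponential rate at which the gate~\eqref{target} can be made accurate under an unknown control strength, and the asymptotic area needed for each order of error cancellation. Echoes of zero net area in a DFS reach both limits. They need no resonance condition, asymptotically outperform every resonant $\pi$-pulse train, and retain the tolerance of dark-state evolution to drift and random pulse amplitudes.

These results have a definite scope. The cost is the integrated operator norm, the error is measured against a fixed phase reference, and the uncertainty is a gain common to all couplings. Errors in coupling ratios, detunings and noncollective decoherence are not corrected. Attainment is asymptotic, and our bound on $C$ grows as $\kappa'$ approaches $\kappa$. The best compromise at a given finite area, and the optimal rate when detuning must be tolerated as well, remain open.

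\begin{thebibliography}{99}
\bibitem{note_zero} The echo has $\int(1+c)\,dt=0$. The convention of Ref.~\cite{Pyshkin} is $\int c\,dt=0$. For $\Omega>1$ it is met by prepending a pulse of $\Omega H(\ev_1)$ whose area equals the total runtime. This Hamiltonian annihilates all logical states, and the runtime grows by the factor $\Omega/(\Omega-1)$, which tends to one for strong control. Either condition concerns the signed time average of the field, not the work spent in generating it.
\bibitem{note_root} For bipartite controls and $\eta>0$, $\Phi_b(0)=\int_0^{s_-}|g|\,ds-\int_{s_+}^bg\,ds$. Divide by $\sqrt{b-s_+}$. As $b$ grows, the first term decreases from $+\infty$ to a finite limit, and the second increases from $0$ to $\infty$. So there is one root $b_*$, with $\Phi_b(0)$ positive below it and negative above it. For $\eta=0$, direct integration gives $\Phi_b(0)=2\sqrt{b-1}\,(y-\operatorname{arccoth}y)$ with $y=\sqrt{b/(b-1)}$. The signs are the same, and the root is at $y=\nu$, where $\sqrt{b_*-1}=\sinh\nu$.
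\bibitem{note_noise} Take any train of $2N$ constant pulses $e^{-i\lambda_ja_jH_j}$ with $\|H_j\|=1$, and let $\phi_j$ be the noiseless states. To leading order, independent gains displace the final state by the mean square amount $\sigma_\lambda^2\sum_ja_j^2\|H_j\phi_j\|^2$. The trajectory has length $\lambda\sum_ja_j\|H_j\phi_j\|\ge2\sin(\gamma/2)-\eps$. For an accurate gate, the Cauchy--Schwarz inequality then bounds the displacement below by $\sigma_\lambda^2[2\sin(\gamma/2)-\eps]^2/(2N\lambda^2)$. In a two-level composite sequence $\|H_j\phi_j\|=1$, so at fixed pulse area the displacement grows linearly with $N$.
\bibitem{note_f} That factor is $f=(1-|\vartheta|/\pi)|G|$, where $G=\braket{u|U_\lambda|u}=|G|e^{i(\gamma+\vartheta)}$ and $|\vartheta|\le\pi$. For any control, $\eps^2=2(1-|G|)+2|G|(1-\cos\vartheta)\le2\pi(1-f)$. For the echo, Eq.~\eqref{echo} gives $G=e^{i\gamma}[1+(e^{-i\gamma}-1)p^2]$, so $1-f=O(p^2)$.
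\bibitem{note_pi} By a resonant $\pi$-pulse train we mean a bipartite sequence of constant pulses with spectra in $\{0,\pm\Omega\}$ and areas that are multiples of $\pi/2$. A two-level $\pi$ pulse has area $\pi/2$ in the normalization~\eqref{defs}. For such a train $\eps^2$ is a polynomial of degree at most $2A/\pi$ in $y=\cos(\pi\lambda/2)$. It is bounded by $\eps_{\max}^2$ for $|y|\le\sin(\pi\eta/2)$ and equals $4\sin^2(\gamma/2)$ at $y=1$. Chebyshev's growth inequality gives $4\sin^2(\gamma/2)\le\eps_{\max}^2[\cot(\pi\eta/4)]^{2A/\pi}$, which is the rate~\eqref{kpi}. Both rates~\eqref{KE} and~\eqref{kpi} vanish at $\eta=1$, and their derivatives are $-E/(2\eta)$ and $-1/[2\sin(\pi\eta/2)]$. So $\kappa\ge(\pi/2)\kappa_\pi$ follows from $E\ge(\pi\eta/2)/\sin(\pi\eta/2)$. The two sides agree at $\eta=0$ and $\eta=1$. As functions of $\eta^2$, the left side $\int_0^{\pi/2}(\cos^2\theta+\eta^2\sin^2\theta)^{1/2}d\theta$ is concave, and the right side is convex because its Taylor coefficients are positive.
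\bibitem{note_kernel} We have $B_M^{1/2}=M^{-2}\sum_{j,k=1}^M\cos[(j-k)x]$, so $B_M$ has degree $2M-2$. Let $M\ge2$. For $|x|\le2\pi/M$, the terms with $|j-k|\le M/2$ show that $1-B_M^{1/2}$ is at least a constant times $M^2x^2$. For $2\pi/M\le|x|\le\pi$, $B_M^{1/2}\le\pi^2/(Mx)^2$. Hence $B_M\le(1+c_0M^2x^2)^{-2}$ with an absolute constant $c_0>0$. It follows that $|\ln(1\pm p)|\le J(Mx)$, where $J(y)=-\ln[1-(1+c_0y^2)^{-2}]$. This function has a logarithmic singularity at $0$ and decays as $y^{-4}$. Thus $\int|y|^rJ(y)\,dy$ is finite for $r=0,1,2$, and rescaling gives Eq.~\eqref{moments}.
\end{thebibliography}

\end{document}
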